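# The limits of lasing and polariton condensation under arbitrary dephasing in optical microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lossy cavity mode coupled to $N$ incoherently pumped two-level oscillators whose dephasing environment is arbitrary. It may be strongly coupled, non-Markovian, anharmonic or shared between oscillators. We prove that macroscopic occupation of the mode is impossible above an explicit pair-breaking rate that is independent of the environment. The bound is exact when the pump excites at least three quarters of the oscillators, and within a factor $3/2$ of optimal otherwise. For an uninverted medium it needs no mean-field assumption. There we also locate the best achievable threshold to within 6.4%, and to within 3.2% at low density. For harmonic baths we obtain the threshold equation exactly at any pump strength, with the condensate and the laser as its limits.

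---

A microcavity can hold a macroscopic coherent field in two ways. In a two-level laser the field is fed by an inverted medium. In a polariton condensate it is the order parameter of a nearly thermal state, and no inversion is needed [1].

Szymanska and Littlewood [2,3] connected these regimes through decoherence. They found that at low density pair-breaking processes destroy coherence at a critical strength $\gamma_{C2}$. Their Hamiltonian contains pumping, decay and cavity loss, but they solved it in equilibrium and in the self-consistent Born approximation. Later work treated non-equilibrium states with fermionic reservoirs [4], and with bosonic baths that allow lasing without inversion by separating emission from absorption [5–7]. The most complete treatments of such baths are numerical [8,9], and Ref. [8] notes that no analytical result for the response is available once the pump is on. Rigorous results exist for the laser without a structured bath [10,11]. All these works fix the environment first. To our knowledge, none determines how far any environment can extend the coherent phase.

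In this letter we bound that extent from both sides. Let $g$ be the collective dipole coupling, $\kappa$ the decay rate of the field, and $\gamma_\uparrow,\gamma_\downarrow>0$ the pump and decay rates of an oscillator. Define

$$
\gamma=\frac{\gamma_\uparrow+\gamma_\downarrow}{2},\qquad p=1-q=\frac{\gamma_\uparrow}{2\gamma},\qquad \zeta=\frac pq,\qquad \Gamma=\frac{\kappa\gamma}{g^2}.
$$

Here $\gamma$ is the pair-breaking rate due to pumping and decay, and $p-\frac12$ is the excitation density $\rho_{ex}$ of the normal state. We show that, for every dephasing environment,

$$
\gamma_{C2}\le\frac{g^2}{\kappa}\,G_+(p),\qquad
G_+=\begin{cases}\frac12\left(q^{-1/2}-1\right),&p\le\frac34,\\[2pt] 2p-1,&p\ge\frac34.\end{cases}\tag{1}
$$

Beyond this line there is no coherent state, whether stationary, bistable, pulsed or chaotic. Table I gives the resulting phase diagram.

| $p$ | Some environment gives a coherent state for $\Gamma$ below | Normal state is linearly stable in all environments for $\Gamma$ above | No coherent state in any environment for $\Gamma$ above |
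|---|---|---|---|
| $\to0$ | $0.1833\,p$ | $0.1891\,p$ | $p/4$ |
| $1/4$ | 0.0609 | 0.0631 | 0.0774 |
| $1/2$ | 0.1777 | 0.1891 | 0.2072 |
| $2/3$ | 0.3431 | 0.3661 | 0.3661 |
| $\ge3/4$ | $2p-1$ | $2p-1$ | $2p-1$ |

*Table I. Phase boundaries, from results (I)–(IV) below.*

We use the model of Ref. [2] with uniform dipole coupling and with spectrally flat pump, decay and cavity baths:

$$
\dot\varrho=-i[H,\varrho]+2\kappa\mathcal D[\psi]\varrho+\sum_j\left(\gamma_\uparrow\mathcal D[\sigma_j^+]+\gamma_\downarrow\mathcal D[\sigma_j^-]\right)\varrho,\tag{2}
$$

$$
H=\omega_c\psi^\dagger\psi+i\sum_j\left(\Omega^\dagger\sigma_j^--\Omega\,\sigma_j^+\right)+H_E,\qquad \Omega=\frac{g\psi}{\sqrt N}.
$$

Here $\psi$ annihilates a photon and $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. The operator $H_E$ acts on the oscillators and their environment. Our only assumption about it is that it commutes with every $P_j=\sigma_j^+\sigma_j^-$.

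This covers both dephasing terms of Ref. [2] at any strength, as well as inhomogeneous broadening, common phonon baths and density interactions between excitons. It also covers Markovian environments whose jump operators commute with the $P_j$, since these have Hamiltonian dilations. The environment need not be thermal. We set $\gamma=1$ in the proofs, so that $\gamma_\uparrow=2p$ and $\gamma_\downarrow=2q$.

We begin at low density. Write $\nu=\psi^\dagger\psi/N$, and let a bar denote an expectation value averaged over $0\le t\le\tau$.

**(I)** *If $p\le3/4$ and $\Gamma>G_+$, then*

$$
\bar\nu\le C\left(N^{-1/6}+\tau^{-1}\right).\tag{3}
$$

*The constant $C$ depends only on $g,\kappa,\gamma_\uparrow,\gamma_\downarrow$ and a bound on the initial $\langle\nu^2\rangle$.*

The photon density therefore vanishes whichever of the limits $N\to\infty$ and $\tau\to\infty$ is taken first. Constants implied by $O(\cdot)$ in the proof have the same dependence as $C$.

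We first need two properties of the field. Let $\delta=N^{-1}\sum_jP_j-p$. The Hamiltonian conserves $\nu+\delta$, and each jump changes it by $\pm1/N$. Hence

$$
\frac{d}{dt}\langle(\nu+\delta)^2\rangle\le-4\langle(\nu+\delta)(\kappa\nu+\delta)\rangle+\frac{2\kappa\langle\nu\rangle+2}{N}.
$$

Since $|\delta|\le1$, this bounds $\langle\nu^2\rangle$ uniformly in $t$ and $N$. Averaging over time and dropping the terms in $\nu^2$ and $\delta^2$ gives

$$
\overline{\nu\delta}\le O(N^{-1}+\tau^{-1}).\tag{4}
$$

The second property is that the field is recorded in the reservoirs. Purify the initial state and represent each dissipator in (2) by a vacuum input field [12]. Let $\Psi$ be the total state at time $t$. The Langevin equation is

$$
\dot\psi=-(\kappa+i\omega_c)\psi+\frac g{\sqrt N}\sum_j\sigma_j^--\sqrt{2\kappa}\,d^{\rm in}.
$$

Integrating the $s$-derivative of $(s/t)e^{-(\kappa+i\omega_c)(t-s)}\psi(s)$ gives

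$$
\psi(t)=\int_0^t\frac{ds}{t}\,e^{-(\kappa+i\omega_c)(t-s)}\Big[\psi(s)+\frac{sg}{\sqrt N}\sum_j\sigma_j^-(s)-s\sqrt{2\kappa}\,d^{\rm in}(s)\Big].
$$

On the right, substitute the input–output relations $\sqrt{2\kappa}\,\psi=d^{\rm out}-d^{\rm in}$ and $\sqrt{2q}\,\sigma_j^-=c_j^{\rm out}-c_j^{\rm in}$. This splits the field as $\Omega=\ell+b$, where $\ell$ is linear in the outputs and $b$ in the inputs. The inputs annihilate the state. Past outputs obey canonical commutation relations and commute with all present system operators. Thus $\ell$ acts on the reservoirs alone, and

$$
b\Psi=0,\qquad [b,\Omega]=0,\qquad [b,b^\dagger]=\eta^2\le\frac{g^2}N\Big(1+\frac1{4\kappa^2t^2}+\frac{g^2}{4\kappa q}\Big).\tag{5}
$$

For $t\ge1/\kappa$ the number $\eta$ is $O(N^{-1/2})$. Earlier times contribute $O(1/\tau)$ to all averages.

Now single out oscillator $j$ and write $\Psi=|e\rangle x+|g\rangle y$. Its excited population $P=\|x\|^2$ and its emission rate $J$ obey

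$$
\dot P=2p\|y\|^2-2q\|x\|^2-J,\qquad J=2\,{\rm Re}\langle x,\Omega y\rangle.
$$

The environment can hide polarisation and return it later, so we need a measure of coherence that includes the hidden part. We use

$$
W=\min_{\|Z\|\le M}\|x-Zy\|^2=\min_{\|Z\|\le M}{\rm Tr}\,\varrho B^\dagger B,\qquad B=P_j-Z\sigma_j^+,\tag{6}
$$

which is the part of the excited population that is incoherent with the ground state. The operator $Z$ acts on the photon, the other oscillators and the environment, but not on the reservoirs or the purifying system. The minimum exists by weak compactness, and $0\le W\le P$. Without the cutoff $M$, $W$ is the trace of a Schur complement. Related quantities serve as coherence monotones in quantum thermodynamics [13].

For a minimiser $Z$, put $u=Zy$, $\phi=x-u$ and $\varepsilon={\rm Re}\langle\phi,u\rangle$. Then $4\varepsilon\le\|\phi+u\|^2\le1$. Minimality means that ${\rm Re}\langle\phi,(Z'-Z)y\rangle\le0$ whenever $\|Z'\|\le M$. Take $Z'$ to be a multiple of an arbitrary bounded operator $R$, and then take $Z'=Z(1-f)$ with $0\le f\le1$ proportional to a truncation of $\Omega^\dagger\Omega$. On removing the truncation we find

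$$
|\langle\phi,Ry\rangle|\le\frac{\varepsilon\|R\|}M,\qquad {\rm Re}\langle\phi,Z\Omega^\dagger\Omega y\rangle\ge0.\tag{7}
$$

Let $\mathcal L_j$ contain the pump, decay and dipole terms of oscillator $j$. Let $\mathcal E$ be the evolution over a time $dt$ generated by all the other terms of (2). Its Kraus operators commute with $P_j$, so $\mathcal E^*(B)=P_j-Z'\sigma_j^+$ with $\|Z'\|\le M$. The operator Schwarz inequality $\mathcal E^*(B^\dagger B)\ge\mathcal E^*(B)^\dagger\mathcal E^*(B)$ [14] then shows that $\mathcal E$ cannot decrease $W$. This step removes the environment from the problem.

By Duhamel's formula, $\varrho(t)=\mathcal E\varrho(t-dt)+dt\,\mathcal L_j\varrho(t)+o(dt)$. The lower left derivative of the continuous function $W$ therefore satisfies $\dot W\ge{\rm Tr}(B^\dagger B\,\mathcal L_j\varrho)$, and such an inequality can be integrated.

Under $\mathcal L_j$ the amplitudes evolve between jumps as $\dot x=-qx-\Omega y$ and $\dot y=-py+\Omega^\dagger x$. The jumps take $(x,y)$ to $(y,0)$ with weight $2p$, and to $(0,x)$ with weight $2q$. Hence

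$$
\dot W\ge2\,{\rm Re}\langle\phi,-qx+pu-\Omega y-Z\Omega^\dagger x\rangle+2p\|y\|^2+2q\|Zx\|^2.
$$

We insert ${\rm Re}\langle\phi,x\rangle=\|x\|^2-\|u\|^2-\varepsilon$ and $J=2\,{\rm Re}\langle\phi+u,\Omega y\rangle$. For any real $\alpha$ this gives

$$
\frac d{dt}(W-P)\ge(1+\alpha)J+I_1+I_2+I_3,\tag{8}
$$

where

$$
\begin{aligned}
I_1&=2\varepsilon-2(1+\alpha)\,{\rm Re}\langle\phi,\Omega y\rangle,\\
I_2&=2q\|u\|^2-2\alpha\,{\rm Re}\langle u,\Omega y\rangle,\\
I_3&=2q\|Zx\|^2-2\,{\rm Re}\langle\phi,Z\Omega^\dagger x\rangle.
\end{aligned}
$$

To bound $I_1$, let $\Pi$ project on $\Omega^\dagger\Omega\le M$. By (7), $|\langle\phi,\Omega\Pi y\rangle|\le\varepsilon M^{-1/2}$. Also $\|\Omega(1-\Pi)y\|^2\le g^4\langle\nu^2\rangle/M$. Thus $I_1\ge-O(M^{-1/2})$.

Completing the square gives $I_2\ge-\alpha^2\|\Omega y\|^2/2q$.

In $I_3$ the field does not commute with $Z$, but its record $\ell$ does:

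$$
\langle\phi,Z\Omega^\dagger x\rangle=\langle\ell\phi,Zx\rangle+\langle\phi,Zb^\dagger x\rangle.
$$

By (5), $\|b^\dagger x\|=\eta\|x\|$, so $I_3\ge-\|\ell\phi\|^2/2q-2M\eta$. Moreover $\ell y=\Omega y$, so (5) and (7) give

$$
{\rm Re}\langle\ell\phi,\ell u\rangle={\rm Re}\langle\phi,Z(\Omega^\dagger-b^\dagger)\Omega y\rangle\ge-M\eta\|\Omega y\|.
$$

Since $\ell\phi+\ell u=\Omega x$, it follows that $\|\ell\phi\|^2\le\|\Omega x\|^2+2M\eta\|\Omega y\|$. Thus $I_3\ge-\|\Omega x\|^2/2q-O(M\eta)$.

We choose $M=N^{1/3}$ and average (8) over $j$ and over time. The average of $J$ over $j$ is $d\langle\nu\rangle/dt+2\kappa\langle\nu\rangle$. The averages of $\|\Omega x\|^2$ and $\|\Omega y\|^2$ are $g^2\langle\nu(p+\delta)\rangle$ and $g^2\langle\nu(q-\delta)\rangle$. Since $W-P$ is bounded,

$$
2\kappa(1+\alpha)\bar\nu\le\frac{g^2}{2q}\Big[(p+q\alpha^2)\bar\nu+(1-\alpha^2)\overline{\nu\delta}\Big]+O(N^{-1/6}+\tau^{-1}).
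$$

Take $\alpha=q^{-1/2}-1=2G_+$, for which $p+q\alpha^2=2q\alpha(1+\alpha)$. For $p\le3/4$ we have $\alpha\le1$, so (4) disposes of $\overline{\nu\delta}$. What remains is $(\kappa-g^2G_+)\bar\nu\le O(N^{-1/6}+\tau^{-1})$, which proves (I).

For the remaining results we take identical, independent environments and let $N\to\infty$ first. As in Ref. [8], mean-field theory is then exact [15]. The field $\Omega$ becomes a bounded complex function that drives one oscillator with its environment and obeys

$$
\dot\Omega=-(\kappa+i\omega_c)\Omega+g^2\langle\sigma^-\rangle.\tag{9}
$$

**(II)** *If $p\ge3/4$ and $\Gamma>2p-1$, then $\Omega(t)\to0$ for every environment and every initial state.*

We use (8) with $\alpha=1$ and the time-dependent cutoff

$$
M(t)=2\int_t^\infty e^{t-s}|\Omega(s)|\,ds,\qquad \dot M=M-2|\Omega|.
$$

We may assume $M>0$, since otherwise the field has already vanished. Rescaling $Z$ by $M(t-dt)/M(t)$ keeps it admissible at the earlier time and adds $-2\varepsilon\dot M/M$ to the right of (8). By (7), $I_1-2\varepsilon\dot M/M\ge0$.

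Next, $2|\Omega|\|u\|\|y\|\le2|\Omega|^2\|y\|^2+\frac12\|u\|^2$ and $\|u\|\le M\|y\|$. Since $q\le1/4$, these give

$$
I_2\ge-\left[2|\Omega|^2+\left(\tfrac12-2q\right)M^2\right]\|y\|^2.
$$

The same bound holds for $I_3$ with $x$ in place of $y$, because $\|\phi\|\le\|x\|$. The Cauchy–Schwarz inequality gives $\int_0^\tau M^2\le4\int_0^\tau|\Omega|^2+O(1)$. Integrating (8) therefore yields

$$
\int_0^\tau J\,dt\le2(2p-1)\int_0^\tau|\Omega|^2dt+O(1).
$$

By (9), $g^2J=d|\Omega|^2/dt+2\kappa|\Omega|^2$. Hence $\int_0^\infty|\Omega|^2dt<\infty$. As $\dot\Omega$ is bounded, $\Omega\to0$, which proves (II).

The threshold at which the normal state becomes unstable can be bounded more tightly. Let $H_e$ and $H_g$ be the blocks of $H_E$ for an excited and an unexcited oscillator. Let $\varrho_e$ and $\varrho_g$ be the corresponding blocks of the normal state, understood as a long-time average. To first order in $\Omega$,

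$$
\dot\varrho_{eg}=-iH_e\varrho_{eg}+i\varrho_{eg}H_g-\gamma\varrho_{eg}+\Omega(\varrho_e-\varrho_g).
$$

The modes $\Omega\propto e^{-i\omega t}$ of (9) then satisfy

$$
\kappa+i(\omega_c-\omega)=g^2\chi(\omega),\qquad
\chi(\omega)=\int_0^\infty\! dt\,e^{i\omega t-\gamma t}\,{\rm Tr}\left[(\varrho_e-\varrho_g)e^{iH_gt}e^{-iH_et}\right].\tag{10}
$$

We call $G=\gamma\,{\rm Re}\,\chi$ the gain.

**(III)** *For every environment and every real frequency,*

$$
G\le\min(\theta\zeta,\,G_+),\qquad \theta=1-2\ln\tfrac32=0.18906\ldots\tag{11}
$$

By the maximum principle the bound extends to ${\rm Im}\,\omega>0$. Equation (10) therefore has no growing mode when $\Gamma$ exceeds it.

To prove (III), absorb $\omega$ into $H_e$ and define the contraction $Y=\int_0^\infty e^{-t}e^{iH_gt}e^{-iH_et}dt$. In the normal state the occupation $m(t)\in\{0,1\}$ is a random telegraph signal of mean $p$, unaffected by the environment. Given this signal, the purified environment state $v(t)$ evolves alternately with $H_g$ and $H_e$. Put

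$$
r={\rm Re}\langle v,Yv\rangle,\qquad a=\|Y^\dagger v\|,\qquad |r|\le a\le1.
$$

Then $G=\mathbb E[(2m-1)r]$, where $\mathbb E$ averages over signals and over time.

During an interval with $m=0$, whose start we take as $t=0$,

$$
e^{iH_et}Y^\dagger v(t)=e^t\int_t^\infty e^{-s}e^{iH_es}e^{-iH_gs}v(0)\,ds.
$$

Differentiating the squared norm gives $\frac12\,d(a^2)/dt=a^2-r$.

Choose a continuous function $h(a)\ge1$ and let $F(a)=\int_0^a a'h(a')\,da'$. The quantity $(1-m)F(a)$ is bounded, and $a$ is continuous at the jumps. Its mean rate of change thus vanishes:

$$
\mathbb E\left[(1-m)\big(h\,(a^2-r)-2pF\big)+2q\,mF\right]=0.
$$

Subtracting this from $G$ and using $r\le a$ gives

$$
G\le p\max_{0\le a\le1}\left[a-2qF\right]+q\max_{0\le a\le1}\left[(h-1)a-ha^2+2pF\right].\tag{12}
$$

Take $h=1/(1-qa)$. The second bracket is then $p(2F-a^2h)$, which is not positive because $h$ increases. The first is $q^{-1}[3qa+2\ln(1-qa)]$. The function $3z+2\ln(1-z)$ has its maximum $\theta$ at $z=1/3$, so $G\le\theta\zeta$.

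The constant $h=q^{-1/2}$ in (12) gives $G\le[p+q(h-1)^2]/4qh=\frac12(q^{-1/2}-1)$. For $q\le1/4$, the constant $h=2$ makes both brackets equal to $a-2qa^2\le2p-1$. This proves (III).

Environments with at most three states come close to these limits.

**(IV)** *Let $G_-$ be the largest applicable value among*

$$
2p-1,\qquad (3-2\sqrt2)\,\zeta\quad(\zeta\le1+\sqrt2),\qquad \frac{\zeta(33-\zeta^2)}{180}\quad(\zeta\le\tfrac52).\tag{13}
$$

*If $\Gamma<G_-$, there is an environment for which the normal state of a resonant cavity is unstable and a stationary coherent state exists.*

We work in the rotating frame at $\omega=0$. With no environment, $G=2p-1$.

For the other values, let the jumps $|e,1\rangle\langle e,n|$, $n\ne1$, rapidly reset the environment to a state $|1\rangle$ whenever the oscillator is excited. When it is unexcited, let $|1\rangle$ decay towards a trap $|0\rangle$, with no-jump state $|1_t\rangle$ and real survival amplitude $k(t)=\langle1|1_t\rangle$.

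As the reset rate tends to infinity, $\varrho_e\to p|1\rangle\langle1|$, and only the row $\langle1|\varrho_{eg}$ survives. Outside the trap, $\varrho_g\to2pq\int_0^\infty e^{-2pt}|1_t\rangle\langle1_t|\,dt$. The gain therefore tends to

$$
G=p\int_0^\infty\! e^{-s}k(s)\,ds-2pq\int_0^\infty\!\!\int_0^\infty\! e^{-2pt-s}k(t)k(t+s)\,ds\,dt.
$$

Define $f(qt)=e^{-pt}k(t)$ and $\tilde f(t)=\int_0^\infty e^{-s}f(t+s)\,ds$. Then

$$
G=\zeta\Big[\tilde f(0)-2\int_0^\infty f\tilde f\,dt\Big].\tag{14}
$$

Direct decay of $|1\rangle$ at rate $2(\beta q-p)$ is the textbook four-level laser. It has $f=e^{-\beta t}$ and $G=\zeta(\beta-1)/[\beta(\beta+1)]$. The choice $\beta=1+\sqrt2$ gives the second value in (13).

For the third value, couple $|1\rangle$ to a state $|2\rangle$ by $iV(|g,2\rangle\langle g,1|-{\rm h.c.})$, with $V^2=12q^2-5pq+p^2$. Let $|2\rangle$ decay to the trap at rate $2(5q-2p)$. Then $f''+5f'+12f=0$, with $f(0)=1$ and $f'(0)=-\zeta$. Hence

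$$
\tilde f=\frac{6f+f'}{18},\qquad \int_0^\infty f^2dt=\frac{12+(5-\zeta)^2}{120},\qquad \int_0^\infty ff'\,dt=-\frac12,
$$

and (14) gives the third value.

Now fix a finite reset rate large enough that $G>\Gamma$. All the generators are real, so $\chi(iz)$ is real for $z\ge0$, and it vanishes as $z\to\infty$. Thus $\kappa+z=g^2\chi(iz)$ has a positive root, which is a growing mode.

For constant real $\Omega$ the driven oscillator has a unique steady state, because every nonzero subspace invariant under the jumps contains $|e,1\rangle$. The ratio $\langle\sigma^-\rangle/\Omega$ is then real and continuous in $\Omega$. It tends to $G$ as $\Omega\to0$, and is at most $p/\Omega^2$ because $J\le2p$. It therefore equals $\Gamma$ at some $\Omega>0$, which is a stationary solution of (9). This proves (IV).

These values show how tight the bounds are. For $p\le3/4$ we have $G_+(1+G_+)=\zeta/4$. Hence $G_+/G_-\le1/[4(3-2\sqrt2)]<3/2$ for $p\le1/\sqrt2$. For $1/\sqrt2\le p\le3/4$ the ratio is at most $\frac12/(\sqrt2-1)<3/2$, and for larger $p$ it is one. For $p\le1/2$ the ratio of (11) to $G_-$ is at most $180\theta/(33-\zeta^2)$. This is below 1.064, and below 1.032 as $p\to0$.

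Finally, we evaluate (10) exactly for the thermal harmonic baths of Refs. [2,8], restoring $\gamma$. After a shift of the bath coordinates,

$$
H_g=\sum_k\omega_kc_k^\dagger c_k,\qquad H_e=H_g+\epsilon+X+\sum_k\frac{\lambda_k^2}{\omega_k},\qquad X=\sum_k\lambda_k(c_k+c_k^\dagger).
$$

At temperature $T$ define the usual line-shape functions

$$
Q(t)=\sum_k\frac{\lambda_k^2}{\omega_k^2}\coth\frac{\omega_k}{2T}\,(1-\cos\omega_kt),\qquad S(t)=\sum_k\frac{\lambda_k^2}{\omega_k^2}\sin\omega_kt.
$$

We assume a continuous spectrum with $S'$ integrable. Commutators of $X$ at different times are numbers, so

$$
e^{iH_gt}e^{-iH_et}=e^{-i\epsilon t-iS(t)}\exp\Big[-i\int_0^tX(t')\,dt'\Big].
$$

Given the past telegraph signal, the bath is in a thermal state displaced by $\langle c_k\rangle=-i\lambda_k\int_0^\infty e^{-i\omega_ks}m(-s)\,ds$. The Gaussian average gives

$$
\chi(\omega)=\int_0^\infty dt\;e^{i(\omega-\epsilon)t-\gamma t-Q(t)-iS(t)}\,\Phi(t),\tag{15}
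$$

$$
\Phi(t)=\mathbb E\Big[(2m(0)-1)\exp\Big(2i\int_0^\infty[S'(s)-S'(s+t)]\,m(-s)\,ds\Big)\Big].
$$

The signal is Markovian and reversible. Hence $\Phi(t)$ is the value of $n_1+n_0$ at $s=\infty$, where $(n_1,n_0)=(p,-q)$ at $s=0$ and

$$
\partial_sn_1=\big(2i[S'(s)-S'(s+t)]-\gamma_\downarrow\big)n_1+\gamma_\uparrow n_0,\qquad \partial_sn_0=\gamma_\downarrow n_1-\gamma_\uparrow n_0.\tag{16}
$$

For a Drude bath, $S'(t)\propto e^{-\omega_Dt}$, the phase in $\Phi$ is $2S(t)\xi$ with $\dot\xi=\omega_D(m-\xi)$. This filtered signal follows a classical beta law [16]. Its stationary densities are proportional to $\xi^{\gamma_\uparrow/\omega_D-1+m}(1-\xi)^{\gamma_\downarrow/\omega_D-m}$. Euler's integral for the Kummer function then gives

$$
\Phi=p\;{}_1F_1\Big(1+\frac{\gamma_\uparrow}{\omega_D};1+\frac{2\gamma}{\omega_D};2iS\Big)-q\;{}_1F_1\Big(\frac{\gamma_\uparrow}{\omega_D};1+\frac{2\gamma}{\omega_D};2iS\Big).\tag{17}
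$$

Equations (10) and (15) follow the threshold through the whole crossover. For classical white noise, $S=0$ and $Q=\gamma_\phi t$. They then give the resonant laser threshold $g^2(2p-1)=\kappa(\gamma+\gamma_\phi)$.

In the opposite limit, let $\gamma,\kappa\to0$ at fixed $p$, with $e^{-Q}$ integrable. Then $\Phi\to pe^{2iS}-q$. By detailed balance, ${\rm Re}\,\chi$ is proportional to the absorption spectrum times $pe^{-(\omega-\epsilon)/T}-q$. The real part of (10) fixes $\omega$ at the chemical potential $\mu=\epsilon+T\ln\zeta$. The imaginary part is the linearised gap equation of the equilibrium condensate, $\omega_c-\mu=g^2\,{\rm Im}\,\chi(\mu)$.

For materials, the bounds limit what can be gained by changing the host, the temperature or the vibrational spectrum. By (I), coherence without inversion requires

$$
\frac{\gamma_\uparrow}{\gamma_\downarrow}\ge4\Gamma(1+\Gamma),\qquad\text{and hence}\qquad g^2\ge(2+2\sqrt2)\,\kappa\gamma.
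$$

One of the organic cavities modelled in Ref. [8] has $g=50$ meV and $\kappa=\gamma_\downarrow=10$ meV. For these rates no environment permits coherent emission below $\gamma_\uparrow/\gamma_\downarrow=0.089$. The lowest threshold that any environment can give lies between $\gamma_\uparrow/\gamma_\downarrow=0.118$ and $0.123$.

We have bounded the coherent phase of a pumped, lossy microcavity with no perturbation theory in the dephasing and no assumption of equilibrium. For $\rho_{ex}\ge1/4$ the optimal boundary is exactly that of the ordinary laser. Below inversion, dephasing can sustain coherence at any density, but only up to a pair-breaking rate of order $pg^2/\kappa$. The exact optimum for $\rho_{ex}<1/4$ remains open within the limits of Table I, and we have not treated the closing of the spectral gap. Exciton hopping and energy-selective pumping, such as that of Ref. [4], lie outside our assumptions.

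---

[1] P. R. Eastham and P. B. Littlewood, Phys. Rev. B **64**, 235101 (2001).

[2] M. H. Szymanska and P. B. Littlewood, Solid State Commun. **124**, 103 (2002).

[3] M. H. Szymanska, P. B. Littlewood and B. D. Simons, Phys. Rev. A **68**, 013818 (2003).

[4] M. H. Szymańska, J. Keeling and P. B. Littlewood, Phys. Rev. Lett. **96**, 230602 (2006).

[5] D. E. McCumber, Phys. Rev. **134**, A299 (1964).

[6] M. Marthaler, Y. Utsumi, D. S. Golubev, A. Shnirman and G. Schön, Phys. Rev. Lett. **107**, 093901 (2011).

[7] A. Strashko, P. Kirton and J. Keeling, Phys. Rev. Lett. **121**, 193601 (2018).

[8] P. Fowler-Wright, B. W. Lovett and J. Keeling, Phys. Rev. Lett. **129**, 173001 (2022).

[9] K. Müller, K. Luoma and C. Schäfer, arXiv:2604.00798.

[10] K. Hepp and E. H. Lieb, Helv. Phys. Acta **46**, 573 (1973).

[11] F. Fagnola and C. M. Mora, arXiv:1803.00875.

[12] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

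[13] I. Marvian, Nat. Commun. **11**, 25 (2020).

[14] M.-D. Choi, Illinois J. Math. **18**, 565 (1974); E. H. Lieb and M. B. Ruskai, Adv. Math. **12**, 269 (1974).

[15] T. Mori, J. Stat. Mech. P06005 (2013); F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[16] W. M. Wonham and A. T. Fuller, J. Electron. Control **4**, 567 (1958), for the symmetric signal.
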